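\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\half{\tfrac{1}{2}}
\def\tPsi{\widetilde{\Psi}}
\def\Mc{M^{\mathrm{c}}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}

\title[Level sets and periodicity]{Level Sets and Periodicity in Hooper's Polygon Exchange Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hooper introduced a two-parameter family of polygon exchange maps related to corner percolation, and proved that for almost every parameter almost every point is periodic. We give a short proof of this theorem. Orbits follow level sets of a difference of two walks, and half of them are trapped wherever a peak of one walk meets a valley of the other with the same height. This bounds the measure of the periodic points from below by a product of two sawtooth functions of the parameters. The Lebesgue density theorem then finishes the proof. We also give short proofs of Hooper's results on long periods, exceptional parameters and renormalization.
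\end{abstract}

\maketitle

\section{Introduction}

A \emph{polygon exchange map} is a piecewise translation of a finite union of polygons which is bijective away from the edges of the pieces. One would like to know how much of the domain of such a map consists of periodic points. Hooper \cite{Hoo13} answered this question for almost every member of a two-parameter family, by building a renormalization theory for the family. In this paper, we obtain his answer from an elementary inequality.

Let $\T=\R/\Z$ and $N=\{(\pm1,0),(0,\pm1)\}$. Define $\chi:\T\to\{\pm1\}$ by $\chi(x)=(-1)^{\floor{2x}}$. For $\alpha,\beta\in[0,\half]$, the map $\tPsi_{\alpha,\beta}$ of $\T^2\times N$ is given by
\begin{equation}\label{eq:psi}
\tPsi_{\alpha,\beta}(x,y,v)=(x+v_1'\alpha,\;y+v_2'\beta,\;v'),
\qquad\text{where } v'=\chi(x)\chi(y)\,(v_2,v_1).
\end{equation}
It commutes with the translation of $\T^2$ by $(\half,\half)$, and Hooper's map $\Psi_{\alpha,\beta}$ is the quotient by this translation. The quotient is two-to-one, so a point is periodic exactly when its image in the quotient is. Let $\lambda$ be the Lebesgue probability measure on $\T^2\times N$, and let $M(\alpha,\beta)$ be the $\lambda$-measure of the set of periodic points. The main result is \cite[Theorem 3]{Hoo13}:

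\begin{theorem}[Periodicity almost everywhere]\label{thm:main}
For Lebesgue-almost every $(\alpha,\beta)\in[0,\half]^2$, we have $M(\alpha,\beta)=1$.
\end{theorem}

The same point of view gives the other results on periodic orbits in that paper, namely \cite[Theorems 1 and 4, Corollary 5]{Hoo13}. We call a pair \emph{irrational} if both its coordinates are.

\begin{theorem}\label{thm:rest}\quad
\begin{enumerate}
\item For each irrational pair $(\alpha,\beta)$, the periods of the periodic points of $\Psi_{\alpha,\beta}$ are unbounded.
\item The infimum of $M$ over the irrational pairs is zero.
\item The irrational pairs with $M<1$ are dense in $[0,\half]^2$.
\end{enumerate}
\end{theorem}

\subsection{A lower bound}
A \emph{sawtooth of order $h$} is a function $P$ of the following kind. Its domain is a union of disjoint open subintervals of $(0,1)$, called \emph{teeth}. The teeth have length at most $1/h$ and cover the irrationals in $(0,1)$, and $P$ maps each tooth affinely onto $(0,1)$.

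\begin{theorem}[Sawtooth Bound]\label{thm:bound}
For each integer $h\geq1$ there is a sawtooth $P_h$ of order $h$ so that
$$M(\alpha,\beta)\geq P_h(2\alpha)\,P_h(2\beta)\qquad\text{for all irrational }\alpha,\beta\in(0,\half).$$
\end{theorem}

For example, $P_1(\theta)=\theta$, and $4\alpha\beta$ is the measure of the orbits of period four.

\subsection{Overview}
The proof of Theorem \ref{thm:main} has four steps.
\begin{enumerate}
\item The signs $\chi(x+m\alpha)$ and $\chi(y+n\beta)$ are the steps of two walks $X$ and $Y$. Orbits follow level sets of $X(u)-Y(t)$.
\item A peak of $X$ and a valley of $Y$ of the same height determine a rectangle. When the peak and the valley are symmetric in a suitable sense, half of the starting points in this rectangle can never leave it.
\item The probability that the origin lies in a symmetric peak of $X$ of height $h$ is at least $P_h(2\alpha)$. Together with (2), and with a second family of rectangles in which peaks and valleys trade places, this gives the Sawtooth Bound.
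\item Since the teeth become arbitrarily short, $\sup_h P_h(2\alpha)P_h(2\beta)=1$ almost everywhere.
\end{enumerate}
The only outside result used is the Lebesgue density theorem. For Theorem \ref{thm:rest} we also use the Baire category theorem.

\subsection{Background}
The proof in \cite{Hoo13} renormalizes the Truchet tilings which record the orbits, and uses a matrix cocycle of return times to compute the measure of the orbits surviving $k$ renormalizations. It then establishes a decay inequality for this measure, and proves that renormalization acts recurrently on the parameter square, where it preserves an infinite measure. We need none of these steps. That method also gives an exact limit formula for $M$, which we do not recover.

Several of our ingredients are borrowed. The description of orbits by curves in a tiling is Hooper's, and follows Schwartz's arithmetic graph \cite{Sch07}. The height function, and the idea that closed curves come from pairs of excursions of equal height, are due to Pete \cite{Pet08}, who studied T\'oth's corner percolation model with independent random signs. Our induction in step (3) uses a standard Sturmian substitution \cite[Chapter 2]{Lot02}. It reverses Hooper's collapsing map, but is applied to one finite word at a time. Related substitutions were used by Ralston \cite{Ral12} to study the range of the walk $X$. What appears to be new is the use of symmetric peaks, the observation that their probability is bounded below by a sawtooth, and the resulting Theorem \ref{thm:bound}.

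\subsection{Outline}
Sections \ref{sect:curves}, \ref{sect:trap} and \ref{sect:rot} contain the whole proof of Theorems \ref{thm:main} and \ref{thm:bound}. In section \ref{sect:rest}, we prove Theorem \ref{thm:rest}. In section \ref{sect:ren}, we verify Hooper's renormalization theorem directly. No other section depends on it.

\section{Following curves along level sets}\label{sect:curves}

In this section, we draw orbits as curves in the plane and find a function which is constant on each curve. Fix $\alpha,\beta\in[0,\half]$ and $(x,y)\in\T^2$. The \emph{codings} of $x$ and $y$ are the sequences
$$\omega_m=\chi(x+m\alpha)\quad\text{and}\quad\eta_n=\chi(y+n\beta),\qquad m,n\in\Z.$$

Tile the $(u,t)$-plane by unit squares centered at the points of $\Z^2$. We call the lines containing their edges \emph{grid lines}. Represent $(x+m\alpha,y+n\beta,v)$ by the midpoint $(m,n)-v/2$ of the edge through which $v$ points into the tile $(m,n)$. By equation \eqref{eq:psi}, its image under $\tPsi_{\alpha,\beta}$ is represented by $(m,n)+v'/2$, where $v'=\omega_m\eta_n(v_2,v_1)$. Join these two midpoints. As $v$ varies, this draws two disjoint segments of slope $\omega_m\eta_n$ in the tile, each in both directions.

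Every edge midpoint is an endpoint of one segment in each of the two adjacent tiles. So the segments form disjoint simple polygonal \emph{curves}, which cross a grid line at each vertex, and orbits run along these curves. The \emph{curve of $(x,y,v)$} is the one through $-v/2$. If this curve is bounded then it is closed, and $(x,y,v)$ is periodic.

Let $X,Y:\R\to\R$ be the continuous functions with $X(0)=Y(0)=0$ so that $X$ has slope $\omega_m$ on $[m-\half,m+\half]$ and $Y$ has slope $\eta_n$ on $[n-\half,n+\half]$. Define
$$H(u,t)=X(u)-Y(t).$$

\begin{proposition}\label{prop:level}
The function $H$ is constant on each curve.
\end{proposition}
\begin{proof}
In the tile $(m,n)$, the gradient $(\omega_m,-\eta_n)$ is orthogonal to $(1,\omega_m\eta_n)$.
\end{proof}

We call this constant the \emph{level} of the curve.

\section{Trapping curves}\label{sect:trap}

\subsection{Peaks and valleys}
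For a word $w$ in the letters $\pm1$, let $\bar w$ be the word obtained by negating every letter.

\begin{definition}
A word $w$ is an \emph{ascent of height $h$} if the sum of its letters is $h$, and the sum of each non-empty initial subword lies in $\{1,\ldots,h\}$. We then call $w\bar w$ a \emph{peak} and $\bar ww$ a \emph{valley}.
\end{definition}

Let $w$ be an ascent of length $q$. We define $I(\alpha,w)$ to be the set of $x\in\T$ whose coding satisfies $\omega_0\ldots\omega_{2q-1}=w\bar w$, and we set
$$E(\alpha,w)=\bigcup_{j=0}^{2q-1}\big(I(\alpha,w)+j\alpha\big).$$
This is the set of $x$ for which the letter $\omega_0$ belongs to an occurrence of $w\bar w$. We write $|\cdot|$ for Lebesgue measure.

\begin{proposition}\label{prop:overlap}
Distinct occurrences of a peak in a sequence cannot overlap. Hence the union above is disjoint, and $|E(\alpha,w)|=2q\,|I(\alpha,w)|$.
\end{proposition}

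\begin{lemma}[Trapping Lemma]\label{lem:trap}
If $w$ and $z$ are ascents of the same height, then
$$M(\alpha,\beta)\geq|E(\alpha,w)|\,|E(\beta,z)|.$$
\end{lemma}

\subsection{Proofs}
Let $w$ be an ascent of height $h$ and length $q$. Define $W_w:[0,2q]\to[0,h]$ by linearly interpolating the partial sums of $w\bar w$. Then $W_w(0)=W_w(2q)=0$, we have $W_w(j)\geq1$ for $j=1,\ldots,q$, and
\begin{equation}\label{eq:sym}
W_w(u+q)=h-W_w(u)\qquad\text{for }0\leq u\leq q.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:overlap}]
Suppose occurrences begin at $0$ and at $k$, with $0<k<2q$. Then $W_w(k+i)=W_w(k)+W_w(i)$ for $0\leq i\leq 2q-k$. If $k\leq q$, taking $i=q$ gives $W_w(k+q)>h$. If $k>q$, taking $i=2q-k$ gives $W_w(2q)>0$. Both are impossible.
\end{proof}

\begin{proof}[Proof of the Trapping Lemma]
Let $h$ be the common height, and consider the set
$$F=E(\alpha,w)\times\big(E(\beta,z)+\half\big)\times N.$$
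Adding $\half$ negates a coding. So for $(x,y,v)\in F$, the letter $\omega_0$ lies in a peak $w\bar w$ and $\eta_0$ lies in a valley $\bar zz$. Let $U\times V$ be the rectangle formed by the corresponding tiles, and let $A=\min_UX$ and $B=\min_VY$. On $U$, the function $X$ has range $[A,A+h]$ and equals $A$ at both ends. On $V$, the function $Y$ has range $[B,B+h]$ and equals $B+h$ at both ends. Therefore
\begin{equation}\label{eq:boundary}
H\leq A-B\quad\text{on the boundary of }U\times V.
\end{equation}
Let $\ell=H(-v/2)$ be the level of the curve of $(x,y,v)$, and let $F_+\subset F$ be the set where $\ell>A-B$. For a point of $F_+$, the curve starts in the rectangle and cannot meet its boundary. So all points of $F_+$ are periodic.

We claim that $\lambda(F_+)=\lambda(F)/2$. Partition $F$ according to $v$ and the positions $j$ and $k$, counted from zero, of $\omega_0$ in the peak and of $\eta_0$ in the valley. By Proposition \ref{prop:overlap}, the pieces have equal measure. On each piece,
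$$\ell-(A-B)=W_w\big(j+\tfrac{1-v_1}{2}\big)+W_z\big(k+\tfrac{1-v_2}{2}\big)-h.$$
This number lies in $\Z+\half$, so it is not zero. Now move $j$ and $k$ to the corresponding positions in the opposite halves of their words. This pairs off the pieces, and by equation \eqref{eq:sym} it negates the displayed number. The claim follows.

Let $F_-$ be the translate of $F_+$ by $(\half,\half)$, which also consists of periodic points. The translation negates $X$ and $Y$. So at a point of $F_-$, the function $X$ has a valley of height $h$ over an interval $U'\ni0$, the function $Y$ has a peak of height $h$ over an interval $V'\ni0$, and $\ell<A'-B'$, where $A'=\min_{U'}X$ and $B'=\min_{V'}Y$.

Suppose a point lies in both $F_+$ and $F_-$. The intervals $U$ and $U'$ meet, so one contains an endpoint of the other. If $U'$ contains an endpoint of $U$, then $A'\leq A$. If $U$ contains an endpoint of $U'$, then $A'+h\leq A+h$. Either way $A'\leq A$, and in the same way $B\leq B'$. This contradicts $A-B<\ell<A'-B'$. Thus the two sets are disjoint, and $M(\alpha,\beta)\geq\lambda(F_+)+\lambda(F_-)=\lambda(F)$.
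\end{proof}

\section{Peaks in codings of rotations}\label{sect:rot}

\subsection{The probability of a peak}
The goal of this section is to prove the following.

\begin{theorem}[Peak Theorem]\label{thm:peak}
For each $h\geq1$ there is a sawtooth $P_h$ of order $h$ so that whenever $2\alpha$ is in its domain, some ascent $w$ of height $h$ satisfies $|E(\alpha,w)|\geq P_h(2\alpha)$.
\end{theorem}

The Peak Theorem and the Trapping Lemma together give Theorem \ref{thm:bound}.

\begin{proof}[Proof of Theorem \ref{thm:main} given Theorem \ref{thm:bound}]
For $0<\delta<1$, let $S_\delta$ be the Borel set of irrational pairs $(\theta,\theta')\in(0,1)^2$ so that $\min\{P_h(\theta),P_h(\theta')\}\leq1-\delta$ for every $h$. In any subinterval of $(0,1)$ of length $L$, the complete teeth of $P_h$ have total length at least $L-2/h$. On a proportion $\delta$ of each tooth we have $P_h>1-\delta$. So in any square of side $L$ with horizontal and vertical sides in $(0,1)^2$, the complement of $S_\delta$ has area at least $\delta^2(L-2/h)^2$ for all large $h$, and hence at least $\delta^2L^2$. Thus $S_\delta$ has no density points, and by the Lebesgue density theorem it is a null set. By Theorem \ref{thm:bound}, we have $M\geq(1-\delta)^2$ almost everywhere. Now let $\delta\to0$ along a sequence.
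\end{proof}

\subsection{Proofs}
In the coordinates $\theta=2\alpha$ and $\xi=2x$, the coding is $\omega_j=(-1)^{\floor{\xi+j\theta}}$. We prove the Peak Theorem by induction on $h$, keeping track of the integers $\floor{\xi+j\theta}$ as well as their parities.

\begin{definition}\label{def:good}
An open interval $J\subset(0,1)$ is \emph{$h$-good} if there are positive integers $p$ and $q$, with $p$ odd, and integers $n_0,\ldots,n_{2q-1}$ with the following properties.
\begin{enumerate}
\item We have $n_0=0$, $n_{q-1}=p-1$, and $n_{j+q}=n_j+p$ for $0\leq j<q$.
\item The signs $(-1)^{n_j}$ for $0\leq j<q$ form an ascent $w$ of height $h$.
\item One endpoint of $J$ is $p/q$. Let $P$ be the affine function equal to $1$ there and to $0$ at the other endpoint. Then for each $\theta\in J$,
$$\big|\{\xi\in\R:\floor{\xi+j\theta}=n_j\text{ for }0\leq j<2q\}\big|\geq P(\theta)/q.$$
\end{enumerate}
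\end{definition}

Since $p$ is odd, the signs of all $2q$ integers spell $w\bar w$. The set in (3) lies in $[0,1)$, so for $2\alpha\in J$ we get $|I(\alpha,w)|\geq P(2\alpha)/(2q)$. Proposition \ref{prop:overlap} then gives
\begin{equation}\label{eq:good}
|E(\alpha,w)|\geq P(2\alpha).
\end{equation}

For each integer $k\geq0$, define $g_k:(0,1)\to(0,1)$ by
$$g_k(\theta)=\frac{\tau}{1+\tau},\qquad\text{where}\quad
\tau=\begin{cases}k+\theta&\text{if $k$ is even,}\\ k+1-\theta&\text{if $k$ is odd.}\end{cases}$$
Passing from $\theta$ to $\tau$ does not change the codings which occur. Passing from $\tau$ to $\tau/(1+\tau)$ will lengthen each run of the walk by one step, including the runs of length zero.

\begin{lemma}[Lengthening Lemma]\label{lem:length}
If $J$ is $h$-good, then $g_k(J)$ is $(h+1)$-good.
\end{lemma}

\begin{proof}[Proof of the Peak Theorem given Lemma \ref{lem:length}]
The interval $(0,1)$ is $1$-good, with $p=q=1$ and $(n_0,n_1)=(0,1)$, because the set in (3) is then $[1-\theta,1)$. Let it be the only tooth of $P_1$. Inductively, let the teeth of $P_{h+1}$ be the intervals $g_k(J)$, where $k\geq0$ and $J$ is a tooth of $P_h$. On each tooth, use the affine function from Definition \ref{def:good}.

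The $g_k$ are M\"obius maps with integer coefficients onto the disjoint intervals $(\frac{k}{k+1},\frac{k+1}{k+2})$. So at each stage the teeth are disjoint and cover the irrationals. The map $\tau\mapsto\tau/(1+\tau)$ sends an interval of length $L$ in $(0,\infty)$ to one of length at most $L/(1+L)$. So by induction the teeth of $P_h$ have length at most $1/h$. Equation \eqref{eq:good} completes the proof.
\end{proof}

\begin{proof}[Proof of the Lengthening Lemma]
Write $\tau=2m+r\theta$, where $(2m,r)=(k,1)$ if $k$ is even and $(2m,r)=(k+1,-1)$ if $k$ is odd. Define
$$p'=2mq+rp,\qquad q'=q+p',\qquad n_j^*=2mj+rn_j.$$
Then $p'$ is odd and positive, $n_j^*\equiv n_j\pmod 2$, $n_0^*=0$ and $n^*_{j+q}=n_j^*+p'$. Also $n^*_{q-1}=p'-2m-r$, so in both cases
\begin{equation}\label{eq:ends}
p'-1-k\leq n_{q-1}^*\leq p'-1.
\end{equation}

Take $\theta\in J$, and take $\xi$ in the set in (3). We discard the finitely many $\xi$ for which $\xi+j\theta$ is an integer for some $0\leq j<2q$. Let $\sigma=\xi$ if $r=1$, and $\sigma=1-\xi$ if $r=-1$. Then $0<\sigma<1$, and the non-decreasing sequence
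$$S=\big(\floor{\sigma+j\tau}\big)_{j\geq0}$$
begins with $n_0^*,\ldots,n^*_{2q-1}$. By \eqref{eq:ends}, its first $q$ terms lie in $[0,p'-1]$, and the next $q$ terms are these plus $p'$. Since $\tau>k$, all later terms are at least $n^*_{2q-1}+k\geq2p'-1$.

Now set $\theta'=\tau/(1+\tau)$ and $\xi'=\sigma/(1+\tau)$, and let $S'=(\floor{\xi'+j\theta'})_{j\geq0}$. For an integer $i\geq1$, the number of terms of $S$ which are less than $i$ is $\lceil(i-\sigma)/\tau\rceil$. The corresponding number for $S'$ is
$$\Big\lceil\frac{i-\xi'}{\theta'}\Big\rceil=\Big\lceil\frac{i-\sigma}{\tau}\Big\rceil+i.$$
So $S'$ is obtained from $S$ by inserting one extra copy of each non-negative integer. Its first $q'$ terms are therefore $n_0^*,\ldots,n^*_{q-1}$ merged with $0,1,\ldots,p'-1$, and its next $q'$ terms are these plus $p'$. Call these terms $n_0',\ldots,n'_{2q'-1}$. They do not depend on $\theta$ or $\xi$, and they satisfy (1) with $p'$ and $q'$.

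To check (2), let $0\leq i<p'$. The sum of $(-1)^{n'_j}$ over the terms with $n_j'\leq i$ equals a non-empty partial sum of $w$ plus $\sum_{l=0}^i(-1)^l$. The second summand is $1$ for even $i$ and $0$ for odd $i$. So the total lies in $\{1,\ldots,h+1\}$, and equals $h+1$ when $i=p'-1$. The first partial sum of the new word is $1$, and the partial sums are monotone along each block of equal terms. Hence all of them lie in $\{1,\ldots,h+1\}$.

To check (3), observe that the points $\xi'$ we have constructed form a set of measure at least
$$\frac{P(\theta)}{q(1+\tau)}.$$
This is an affine function of $\theta'$, because $P(\theta)$ is affine in $\tau$, while $1/(1+\tau)=1-\theta'$ and $\tau/(1+\tau)=\theta'$. It vanishes at one endpoint of $g_k(J)$. At the other endpoint $\tau=p'/q$, so $\theta'=p'/q'$ and the value is $1/q'$.
\end{proof}

\begin{remark}
As an example, take $J=(0,1)$ and $k=2$. The sequence $(0,1)$ becomes $n^*=(0,3)$ and then $n'=(0,0,1,2,3,3,4,5)$. The new ascent is ${+}{+}{-}{+}$, and $P_2(\theta)=12\theta-8$ on the tooth $(\frac23,\frac34)$.
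\end{remark}

\section{Long periods and exceptional parameters}\label{sect:rest}

In this section, we prove Theorem \ref{thm:rest}. When $(\alpha,\beta)$ is irrational, $(m\alpha,n\beta)$ lies in $(\half\Z)^2$ only for $m=n=0$. So in this case a point is periodic exactly when its curve is closed, and its period under either $\Psi_{\alpha,\beta}$ or $\tPsi_{\alpha,\beta}$ is the number of segments in the curve.

\subsection{Long periods}
\begin{proof}[Proof of Theorem \ref{thm:rest}(1)]
Fix $h$. By the Peak Theorem, we can choose $(x,y)$ so that there is a rectangle $U\times V$ as in the proof of the Trapping Lemma. Along the horizontal grid line through the middle of this rectangle we have $Y=B$, so $H-(A-B)=X-A$. In the left half of $U$, the function $X-A$ takes the value $\half$ only at the midpoint of the first step. By equation \eqref{eq:boundary}, the curve crossing the grid line there is closed and stays in the rectangle. It must cross the line again, and can only do so in the right half. Each half has width at least $h$, so the curve has at least $h$ segments.
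\end{proof}

\subsection{Exceptional parameters}
Let $\Mc(\alpha,\beta)$ be the measure of the set of points whose curve is closed. It equals $M(\alpha,\beta)$ at irrational pairs. For an integer $R$, let $\Mc_R$ be the measure of the set of points whose curve is closed and lies in $[-R,R]^2$. This condition involves only finitely many letters of the codings. A small change of parameters alters these letters only on a set of small measure. So $\Mc_R$ is continuous, and $\Mc=\sup_R\Mc_R$ is lower semicontinuous.

Call a parameter \emph{odd} if it is rational with odd denominator. If $\alpha$ is odd, then $\omega$ has an odd period, and its sum over this period is not zero. Therefore
\begin{equation}\label{eq:drift}
|X(u)-X(u')|\to\infty\quad\text{as }|u-u'|\to\infty,\quad\text{uniformly in }x.
\end{equation}
The same holds for $Y$ when $\beta$ is odd. We will find the exceptional parameters near odd pairs.

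\begin{lemma}[Continuity Lemma]\label{lem:cont}
At a pair of odd parameters, $\Mc$ is continuous in each variable separately.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:rest}(2) and (3) given Lemma \ref{lem:cont}]
Fix $c>0$. Let $D$ be the set of odd pairs with $\Mc<c$, and let $\overline D$ be its closure. By lower semicontinuity, $\Mc\leq c$ on $\overline D$. By the lemma, every point of $D$ can be moved within $D$ by an arbitrarily small non-zero amount, either horizontally or vertically. So each horizontal or vertical line meets $\overline D$ in a set which is nowhere dense in $\overline D$. By the Baire category theorem, the irrational pairs are dense in $\overline D$. Thus \emph{every odd pair with $\Mc<c$ is a limit of irrational pairs with $M\leq c$.}

When $\alpha=\beta=0$, all curves are straight lines, so $\Mc(0,0)=0$. This proves (2).

The odd pairs are dense, so for (3) it suffices to show that $\Mc<1$ at each of them. (Compare the Drift Theorem of \cite{Hoo11}.) Fix any $(x,y)$. Along the grid line $t=\half$, the function $H$ tends to $+\infty$ in one direction and to $-\infty$ in the other. It takes the value $\half$ only at edge midpoints, where it is strictly monotone, and so it does this an odd number of times. A closed curve crosses the line an even number of times. Hence some curve is not closed, and the curve of some $(x+m\alpha,y+n\beta,v)$ is not closed. So countably many translates of the set of $(x,y)$ having a non-closed curve for some $v$ cover $\T^2$, and this set has positive measure.
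\end{proof}

To prove the lemma we need the following fact. It is the analog for our curves of part of \cite[Proposition 1.4]{Pet08}.

\begin{proposition}\label{prop:box}
If $[u_1,u_2]\times[t_1,t_2]$ is the smallest rectangle containing a closed curve, then $X(u_1)=X(u_2)$ and $Y(t_1)=Y(t_2)$.
\end{proposition}
\begin{proof}
Let $\ell$ be the level, so that $X(u)=Y(t)+\ell$ along the curve. This common value is not constant, and it attains its maximum at a vertex. Suppose the vertex lies on a vertical grid line. The curve is closed, so it crosses this line at a second point as well. At both crossings, $t$ is an integer at which $Y$ attains its maximum over $[t_1,t_2]$. Since $Y$ is strictly monotone near each integer, these two integers are $t_1$ and $t_2$. If instead the vertex lies on a horizontal grid line, then $X$ attains its maximum over $[u_1,u_2]$ at both $u_1$ and $u_2$. The same alternative holds for the minimum. Neither function can be maximal and minimal at the same point, so one case occurs for the maximum and the other for the minimum.
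\end{proof}

\begin{proof}[Proof of the Continuity Lemma]
Let $\alpha_0$ and $\beta$ be odd. By symmetry and lower semicontinuity, it suffices to bound $\Mc(\alpha,\beta)$ from above as $\alpha\to\alpha_0$. By Proposition \ref{prop:box} and \eqref{eq:drift} applied to $Y$, there is an $L$, depending only on $\beta$, so that every closed curve has $t_2-t_1\leq L$. If this is the curve of $(x,y,v)$, then its rectangle contains the origin. Since $X-Y$ is constant on the curve, we then have $|X|\leq L$ on $[u_1,u_2]$.

Using \eqref{eq:drift}, choose an integer $R\geq L$ so that $|X(\pm R)|>L$ for the parameter $\alpha_0$ and every $x$. As $\alpha\to\alpha_0$, these inequalities persist outside a set of $x$ of measure $o(1)$. When they hold, the curve of $(x,y,v)$ can be closed only if it lies in $[-R,R]^2$. Therefore
$$\Mc(\alpha,\beta)\leq\Mc_R(\alpha,\beta)+o(1)=\Mc_R(\alpha_0,\beta)+o(1)\leq\Mc(\alpha_0,\beta)+o(1).\qedhere$$
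\end{proof}

\section{Renormalization of the maps}\label{sect:ren}

We close with a direct proof of \cite[Theorem 6]{Hoo13}. For $0<a<\half$, let $f(a)$ be the distance from $\frac{a}{1-2a}$ to the nearest integer. In the coordinate $\theta=2a$, the maps $g_k$ of section \ref{sect:rot} are the inverse branches of $f$. Define $\psi_a:[a,1-a)\to\T$ by
$$\psi_a(x)=\begin{cases}\frac{x-1/2}{1-2a}+\half&\text{if the fractional part of $\frac{a}{1-2a}$ is less than $\half$,}\\[2pt] \frac{1/2-x}{1-2a}&\text{otherwise.}\end{cases}$$
As is usual for polygon exchanges, we ignore the edges of the pieces in the following statement.

\begin{theorem}[Renormalization]
Let $\alpha,\beta\in(0,\half)$ and $Z=[\alpha,1-\alpha)\times[\beta,1-\beta)$. Then $\psi_\alpha\times\psi_\beta\times\mathrm{id}$ conjugates the first return map of $\tPsi_{\alpha,\beta}$ on $Z\times N$ to $\tPsi_{f(\alpha),f(\beta)}$.
\end{theorem}
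\begin{proof}
Let $(x,y,v)\in Z\times N$. By symmetry, we may assume that $v'=(c,0)$ with $c=\pm1$. The image point is $(x_1,y,v')$, where $x_1=x+c\alpha\in[0,1)$.

Suppose $x_1\notin[\alpha,1-\alpha)$. Then $\chi(x_1)=-c$ and $\chi(x_1+c\alpha)=c$, and $x_1+c\alpha$ is also outside this interval modulo $1$. Setting $e=\chi(y)$, we have $\chi(y-e\beta)=e$. By equation \eqref{eq:psi}, the next four moves have directions
$$(0,-e),\quad(c,0),\quad(0,e),\quad(c,0).$$
They lead to $(x_1-c(1-2\alpha),y,v')$ without an earlier visit to $Z\times N$. (These are the moves through a ``horizontal box'' in \cite{Hoo13}.) The first coordinate has moved toward $[\alpha,1-\alpha)$ by the length of this interval, and the process repeats until it lands there.

So the return map is given by equation \eqref{eq:psi}, with the coordinates taken modulo $1-2\alpha$ and $1-2\beta$. Finally, $\psi_a$ conjugates the rotation by $a$ modulo $1-2a$ to the rotation of $\T$ by $f(a)$, and $\chi\circ\psi_a=\chi$ except possibly at $a$ and $\half$.
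\end{proof}

\end{document}
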